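\documentclass[12pt]{amsart}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mass balance and densities of PDMPs]
{Mass balance and densities of piecewise deterministic Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 47D06; secondary 60J25, 60J35}
\keywords{Kato--Voigt theorem, stochastic semigroup, strong stability,
explosion time}

\begin{abstract}
A short proof is given of Tyran-Kami\'nska's theorem that the Kato--Voigt
semigroup on $L^1$ transports the densities of a minimal piecewise
deterministic Markov process. We show that the semigroup dominates the law of
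the process and has the same total mass. The identity that computes this mass
also yields her criteria for the semigroup to be stochastic or strongly stable,
without any ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

A piecewise deterministic Markov process (PDMP) in the sense of
Davis~\cite{davis} moves along a semiflow $\pi$, jumps at a rate $\varphi$, and
draws its new position from a kernel $\J$. The jumps may accumulate at a finite
time $t_\infty$, and the minimal process $X(t)$ is then killed. Formally, the
density of $X(t)$ solves $u'=Au+Bu$, where $A$ accounts for the motion and for
the mass removed by jumps, and $B$ puts that mass back. The theorem of Kato and
Voigt \cite{kato,voigt} attaches to this equation a minimal substochastic
semigroup $\{P(t)\}_{t\ge0}$ on $L^1$.

Tyran-Kami\'nska characterized when this semigroup is stochastic and when it is
strongly stable \cite[Theorems 3.4--3.6]{tk}, in terms of the operators
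$T_\lambda=BR(\lambda,A)$ and the functions $f_\lambda=\lim_n T_\lambda^{*n}1$.
For a PDMP she proved \cite[Theorem 5.2]{tk} that
$f_\lambda(x)=\EE_x e^{-\lambda t_\infty}$, that
$\lim_{\lambda\downarrow0}T_\lambda$ is the transition operator of the jump
chain, and that
\begin{equation}\label{eq:main}
\int_\Gamma P(t)u\,dm=\int_E\PP_x(X(t)\in\Gamma,\ t<t_\infty)\,u(x)\,m(dx).
\end{equation}
Our aim is to prove all these results with one tool, the mass identity
\begin{equation}\label{eq:massintro}
\int_E f_\lambda u\,dm=\|u\|-\lambda\int_0^\infty e^{-\lambda t}\|P(t)u\|\,dt,
\qquad u\ge0.
\end{equation}
The criteria can be read off from it. As for \eqref{eq:main}, only an
inequality has to be proved. Duhamel's formula shows that the left side is at
least the right side, and \eqref{eq:massintro} with $\lambda=1$ shows that the
two measures have equal mass.

In \cite{tk}, formula \eqref{eq:main} is obtained from the Dyson--Phillips
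expansion of $P(t)$ and from the strong Markov property and integral equations
of \cite{js}. A second route is to compute the Laplace transforms of both sides
and invert them, using the right continuity of paths to pass from almost every
$t$ to every $t$. It is classical for Markov chains \cite{reuter} and, as we
recall it, is the route taken in \cite{gtk} for invertible flows with boundary.
The criteria are deduced in \cite{tk} from an earlier characterization of
stochasticity, the mean ergodic theorem for semigroups, and the
Yosida--Kakutani theorem. Their extensions to other spaces \cite{tkb,wong} also
rest on ergodic theorems. We need none of these tools. From perturbation theory
we take only the resolvent series that defines $P(t)$, and from probability
only the construction of the process.

The ingredients are not new. The telescoping sum behind \eqref{eq:massintro}
goes back to Kato \cite{kato}, appears in \cite[Remark 3.3 and the proof of
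Theorem 3.5]{tk}, and is developed systematically in \cite{mkv,alm}.
Subinvariant vectors are a familiar means of proving stochasticity
\cite{mkv,btk}. Induction on the number of jumps is Feller's way of proving
minimality \cite{feller}, and our computation of $f_\lambda$ and of the jump
chain is essentially that of \cite{tk}. What we contribute is the proof of
\eqref{eq:main} by domination and equality of masses, and a direct argument
that settles both mean ergodicity criteria at once.

Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:pert} we prove
\eqref{eq:massintro} and the criteria. In Section~\ref{sec:pdmp} we construct
the process and prove its relation to the semigroup (Theorem~\ref{thm:pdmp}).
That proof uses Section~\ref{sec:pert} only through Lemma~\ref{lem:mass} and,
for the jump chain, the existence of the limit of $T_\lambda$.

\section{Preliminaries}\label{sec:pre}

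Throughout, $(E,\mathcal{E},m)$ is a $\sigma$-finite measure space, $L^1$ is
its real Lebesgue space with norm $\|\cdot\|$, and $\pair{h}{u}=\int_E hu\,dm$.
A subscript $+$ selects the nonnegative elements of a space. A positive
operator on $L^1$ is \emph{stochastic} if it preserves the norm on $L^1_+$. A
contraction $M$ is \emph{mean ergodic} if $\frac1N\sum_{n<N}M^nu$ converges for
each $u\in L^1$. The limit is then fixed by $M$, because $(u-M^Nu)/N\to0$.

A \emph{substochastic semigroup} $\{Q(t)\}_{t\ge0}$ is a $C_0$-semigroup of
positive contractions on $L^1$. It is \emph{stochastic} if each $Q(t)$ is, and
\emph{strongly stable} if $Q(t)u\to0$ as $t\to\infty$ for each $u\in L^1$. Its
generator $G$ has the resolvent
\[
R(\lambda,G)u=\int_0^\infty e^{-\lambda t}Q(t)u\,dt,\qquad\lambda>0.
\]
Let $u\in L^1_+$. Then $R(\lambda,G)u$ belongs to $\D(G)_+$ and is
non-increasing in $\lambda$. Since $\lambda R(\lambda,G)u\to u$ as
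$\lambda\to\infty$, the set $\D(G)_+$ is dense in $L^1_+$. The function
$t\mapsto\|Q(t)u\|$ is continuous and non-increasing, and the norm is additive
on $L^1_+$, so
\begin{equation}\label{eq:abel}
\lambda\|R(\lambda,G)u\|=\int_0^\infty e^{-s}\|Q(s/\lambda)u\|\,ds
\ \downarrow\ \lim_{t\to\infty}\|Q(t)u\|\quad\text{as }\lambda\downarrow0.
\end{equation}

\section{Loss of mass for perturbed semigroups}\label{sec:pert}

Let $A$ generate a substochastic semigroup $\{S(t)\}_{t\ge0}$, and let
$B\colon\D(A)\to L^1$ be a linear operator with
\begin{equation}\label{eq:AB}
Bv\ge0\quad\text{and}\quad\int_E(Av+Bv)\,dm=0\qquad\text{for }v\in\D(A)_+.
\end{equation}
Write $R_\lambda=R(\lambda,A)$ and $T_\lambda=BR_\lambda$. The semigroup under
study is defined by the following result.

\begin{thm}[\cite{kato,voigt}; see also {\cite[Theorem 2.1]{alm}}]\label{thm:kv}
Among the substochastic semigroups whose generators extend $(A+B,\D(A))$ there
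is a smallest one, $\{P(t)\}_{t\ge0}$. Its generator $C$ satisfies
\begin{equation}\label{eq:series}
R(\lambda,C)u=\sum_{n=0}^\infty R_\lambda T_\lambda^nu,
\qquad u\in L^1,\ \lambda>0,
\end{equation}
with convergence in $L^1$.
\end{thm}

Integrating $u=\lambda R_\lambda u-AR_\lambda u$ over $E$ and using
\eqref{eq:AB}, we get
\begin{equation}\label{eq:balance}
\|u\|=\lambda\|R_\lambda u\|+\|T_\lambda u\|,\qquad u\in L^1_+.
\end{equation}
So $T_\lambda$ is a positive contraction, and $T_\lambda^{*n}1$ decreases a.e.\
to a function $f_\lambda$ with values in $[0,1]$.

\begin{lem}\label{lem:mass}
For $\lambda>0$ and $u\in L^1_+$,
\begin{equation}\label{eq:mass}
\pair{f_\lambda}{u}=\lim_{n\to\infty}\|T_\lambda^nu\|
=\|u\|-\lambda\int_0^\infty e^{-\lambda t}\|P(t)u\|\,dt.
\end{equation}
\end{lem}

\begin{proof}
The first equality holds since $\|T_\lambda^nu\|=\pair{T_\lambda^{*n}1}{u}$.
By \eqref{eq:balance},
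$\lambda\|R_\lambda T_\lambda^nu\|=\|T_\lambda^nu\|-\|T_\lambda^{n+1}u\|$.
Summing over $n$ and using \eqref{eq:series} gives
$\lambda\|R(\lambda,C)u\|=\|u\|-\lim_n\|T_\lambda^nu\|$, which is the second.
\end{proof}

The next three theorems contain Theorems 3.4--3.6 of \cite{tk}.

\begin{thm}\label{thm:stoch}
For each $\lambda>0$ the conditions below are equivalent.
\begin{enumerate}
\item $\{P(t)\}_{t\ge0}$ is stochastic.
\item $f_\lambda=0$ a.e.
\item $\|T_\lambda^nu\|\to0$ for some $u\in L^1$ with $u>0$ a.e.
\item $T_\lambda$ is mean ergodic.
\item $T_\lambda\le M$ for some mean ergodic positive contraction $M$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:mass}, $\pair{f_\lambda}{u}$ is the integral of the continuous
nonnegative function $\lambda e^{-\lambda t}(\|u\|-\|P(t)u\|)$. Hence
(1)$\Leftrightarrow$(2). The first equality in \eqref{eq:mass} gives
(2)$\Leftrightarrow$(3), as $L^1$ contains a strictly positive function. It
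also shows that (2) forces $T_\lambda^n\to0$ strongly, so
(2)$\Rightarrow$(4). Clearly (4)$\Rightarrow$(5).

Assume (5). Take $u\in L^1_+$ and put $v=\lim_N\frac1N\sum_{n<N}M^nu$. For all
$z\in L^1_+$ we have
$\pair{f_\lambda}{z}=\pair{f_\lambda}{T_\lambda z}\le\pair{f_\lambda}{Mz}$, and
therefore $\pair{f_\lambda}{u}\le\pair{f_\lambda}{v}$. Since
$T_\lambda v\le Mv=v$, the sequence $T_\lambda^nv$ decreases, and so converges
in $L^1$ to some $w\ge0$ with $T_\lambda w=w$. By \eqref{eq:balance},
$R_\lambda w=0$, that is, $w=0$. Thus
$\pair{f_\lambda}{u}\le\pair{f_\lambda}{v}=\|w\|=0$, which proves (2).
\end{proof}

\begin{thm}\label{thm:stable}
The functions $f_\lambda$ increase to a limit $f_0$ as $\lambda\downarrow0$,
and $\{P(t)\}_{t\ge0}$ is strongly stable precisely when $f_0=1$ a.e.
\end{thm}

Each $f_\lambda$ is determined only up to a null set, so the limit is taken
a.e.\ along any sequence $\lambda_k\downarrow0$. Thus $f_0$ is the function
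written $\liminf_{\lambda\downarrow0}f_\lambda$ in \cite{tk}.

\begin{proof}
By \eqref{eq:mass} and \eqref{eq:abel},
$\pair{f_\lambda}{u}\uparrow\|u\|-\lim_{t\to\infty}\|P(t)u\|$ for every
$u\in L^1_+$. Hence $f_\mu\le f_\lambda$ a.e.\ for $\mu>\lambda$, and
$\lim_{t\to\infty}\|P(t)u\|=\pair{1-f_0}{u}$.
\end{proof}

\begin{thm}\label{thm:K}
The strong limit $K=\lim_{\lambda\downarrow0}T_\lambda$ exists and is a
positive contraction. It is stochastic exactly when $\{S(t)\}_{t\ge0}$ is
strongly stable. Mean ergodicity of $K$ implies that $\{P(t)\}_{t\ge0}$ is
stochastic.
\end{thm}

\begin{proof}
Let $u\in L^1_+$. As $\lambda\downarrow0$, $R_\lambda u$ increases in
$\D(A)_+$, so $T_\lambda u$ increases. Its norm stays below $\|u\|$, so it
converges in $L^1$. By \eqref{eq:balance} and \eqref{eq:abel},
$\|Ku\|=\|u\|-\lim_{t\to\infty}\|S(t)u\|$. This proves the first two
assertions. The third is Theorem~\ref{thm:stoch} with $M=K$.
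\end{proof}

\section{Piecewise deterministic Markov processes}\label{sec:pdmp}

\subsection{The minimal process}\label{sec:constr}

Now $E$ is a Borel subset of a Polish space and $\mathcal{E}$ is its Borel
$\sigma$-algebra. We are given a jointly measurable semiflow
$(t,x)\mapsto\pi_tx$ on $E$, a stochastic kernel $\J$ on $E$, and a measurable
function $\varphi\colon E\to[0,\infty)$. We assume that, for each $x$,
\[
\phi_x(t)=\int_0^t\varphi(\pi_sx)\,ds
\]
is finite for all $t$ and tends to $\infty$ as $t\to\infty$. We write
$\J h(x)=\int_E h(y)\,\J(x,dy)$. There is a measurable map
$\kappa\colon[0,1]\times E\to E$ such that $\kappa(\vartheta,x)$ has law
$\J(x,\cdot)$ when $\vartheta$ is uniform on $[0,1]$
\cite[Lemma 3.22]{kallenberg}.

Take independent variables $\varepsilon_n,\vartheta_n$, $n\ge1$, with
$\varepsilon_n$ standard exponential and $\vartheta_n$ uniform. Starting from
$t_0=0$ and $\xi_0=x$, set
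\[
t_n=t_{n-1}+\inf\{s\ge0:\phi_{\xi_{n-1}}(s)\ge\varepsilon_n\},\qquad
\xi_n=\kappa(\vartheta_n,\pi_{t_n-t_{n-1}}\xi_{n-1}),
\]
and $t_\infty=\lim_n t_n$. The \emph{minimal PDMP} is
$X(t)=\pi_{t-t_n}\xi_n$ for $t_n\le t<t_{n+1}$, and it stays at a cemetery
point for $t\ge t_\infty$. We write $\PP_x,\EE_x$ for probability and
expectation when $\xi_0=x$. For $u\in L^1_+$ we put
$\PP_u=\int_E\PP_x\,u(x)\,m(dx)$, with integral $\EE_u$. Put
$e^{-\infty}=0$.

Two facts are immediate from the construction. First,
$\PP_x(t_1>s)=e^{-\phi_x(s)}$. Hence $0<t_1<\infty$ a.s., $t_1$ has the density
$\varphi(\pi_sx)e^{-\phi_x(s)}$, and for measurable $F\ge0$, with
$F_s=F(s,\cdot)$,
\begin{equation}\label{eq:law}
\EE_xF(t_1,\xi_1)=\int_0^\infty e^{-\phi_x(s)}(\varphi\,\J F_s)(\pi_sx)\,ds.
\end{equation}
Second, the times $t_{n+1}-t_1$ and the path $X(t_1+\cdot)$ are produced by the
same recursion from the point $\xi_1$ and the variables
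$(\varepsilon_n,\vartheta_n)_{n\ge2}$, which are independent of $(t_1,\xi_1)$.
Fix $\lambda>0$ and $\Gamma\in\mathcal{E}$, and put
\[
g_n(x)=\EE_xe^{-\lambda t_n},\qquad q_n(t,x)=\PP_x(X(t)\in\Gamma,\ t<t_n).
\]
Then $g_0=1$, $q_0=0$, and Fubini's theorem gives
\begin{align}
g_{n+1}(x)&=\EE_x\bigl[e^{-\lambda t_1}g_n(\xi_1)\bigr],\label{eq:g}\\
q_{n+1}(t,x)&=e^{-\phi_x(t)}1_\Gamma(\pi_tx)
+\EE_x\bigl[1_{\{t_1\le t\}}\,q_n(t-t_1,\xi_1)\bigr].\label{eq:q}
\end{align}

\subsection{Densities of the minimal process}

We impose the hypotheses of \cite[Section 5.2]{tk}. There are a stochastic
operator $J$ on $L^1$ and a substochastic semigroup $\{S(t)\}_{t\ge0}$ such
that, for $u\in L^1_+$, $t\ge0$ and every indicator function $h$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
\pair{\J h}{u}=\pair{h}{Ju},\\
\int_E e^{-\phi_x(t)}h(\pi_tx)u(x)\,m(dx)=\pair{h}{S(t)u}.
\end{gathered}
\end{equation}
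By monotone convergence, \eqref{eq:hyp} then holds for all measurable $h\ge0$.
In addition, the generator $A$ of $\{S(t)\}_{t\ge0}$ satisfies
$\varphi v\in L^1$ and $\int_E Av\,dm=-\int_E\varphi v\,dm$ for $v\in\D(A)$.
The operator $Bv=J(\varphi v)$ therefore satisfies \eqref{eq:AB}, and
$P(t)$, $T_\lambda$, $f_\lambda$, $K$ are defined as in Section~\ref{sec:pert}.

\begin{thm}\label{thm:pdmp}
Under these hypotheses:
\begin{enumerate}
\item For each $\lambda>0$, $f_\lambda(x)=\EE_xe^{-\lambda t_\infty}$ for a.e.\
$x$.
\item Formula \eqref{eq:main} holds for all $u\in L^1$, $t\ge0$ and
$\Gamma\in\mathcal{E}$.
\item The sequence $(X(t_n))_{n\ge0}$ is a Markov chain with kernel
\[
\mathcal{K}(x,\Gamma)=\int_0^\infty
\J(\pi_sx,\Gamma)\,\varphi(\pi_sx)\,e^{-\phi_x(s)}\,ds,
\]
and $K$ is its transition operator:
$\pair{\mathcal{K}(\cdot,\Gamma)}{u}=\pair{1_\Gamma}{Ku}$ for $u\in L^1$ and
$\Gamma\in\mathcal{E}$. In particular, $K$ is stochastic.
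\end{enumerate}
\end{thm}

\begin{proof}
By linearity we may take $u\in L^1_+$. Integrate \eqref{eq:law} against $u$ and
use \eqref{eq:hyp} to get
\[
\EE_uF(t_1,\xi_1)=\int_0^\infty\pair{\varphi\,\J F_s}{S(s)u}\,ds.
\]
For $v\in\D(A)_+$ and $h\ge0$ we have
$\pair{\varphi\,\J h}{v}=\pair{h}{Bv}$. Taking $v=S(s)u$ gives
\begin{equation}\label{eq:first}
\EE_uF(t_1,\xi_1)=\int_0^\infty\pair{F_s}{BS(s)u}\,ds,\qquad u\in\D(A)_+.
\end{equation}
Taking instead $F_s=e^{-\lambda s}h$ and $v=R_\lambda u$ gives
\begin{equation}\label{eq:disc}
\EE_u\bigl[e^{-\lambda t_1}h(\xi_1)\bigr]
=\pair{\varphi\,\J h}{R_\lambda u}=\pair{h}{T_\lambda u},\qquad u\in L^1_+.
\end{equation}
Here we used
$\int_0^\infty e^{-\lambda s}\pair{k}{S(s)u}\,ds=\pair{k}{R_\lambda u}$, which
passes from bounded $k$ to all $k\ge0$ by monotone convergence.

\smallskip
(1) By \eqref{eq:g} and \eqref{eq:disc}, $g_{n+1}=T_\lambda^*g_n$ a.e. So
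$T_\lambda^{*n}1=g_n$ a.e., and $g_n(x)\downarrow\EE_xe^{-\lambda t_\infty}$.

\smallskip
(2) \emph{Domination.} Let $u\in\D(A)$. Then $S(s)u\in\D(A)\subseteq\D(C)$, so
$s\mapsto P(t-s)S(s)u$ has the derivative $-P(t-s)BS(s)u$. This derivative is
continuous, because $BS(s)u=T_1S(s)(u-Au)$. Integrating it gives Duhamel's
formula
\[
P(t)u=S(t)u+\int_0^tP(t-s)BS(s)u\,ds.
\]
We claim that, for every $n$,
\begin{equation}\label{eq:ind}
\pair{q_n(t,\cdot)}{u}\le\pair{1_\Gamma}{P(t)u}
\qquad\text{for all }t\ge0,\ u\in L^1_+.
\end{equation}
This is clear for $n=0$. If it holds for $n$ and $u\in\D(A)_+$, then
\eqref{eq:q}, \eqref{eq:hyp} and \eqref{eq:first} give
\begin{align*}
\pair{q_{n+1}(t,\cdot)}{u}
&=\pair{1_\Gamma}{S(t)u}+\int_0^t\pair{q_n(t-s,\cdot)}{BS(s)u}\,ds\\
&\le\pair{1_\Gamma}{S(t)u}+\int_0^t\pair{1_\Gamma}{P(t-s)BS(s)u}\,ds\\
&=\pair{1_\Gamma}{P(t)u}.
\end{align*}
Both ends are continuous in $u$, and $\D(A)_+$ is dense in $L^1_+$, so
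\eqref{eq:ind} holds for $n+1$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:dom}
\PP_u(X(t)\in\Gamma,\ t<t_\infty)\le\pair{1_\Gamma}{P(t)u}.
\end{equation}

\emph{Equality of masses.} Put $d(t)=\|P(t)u\|-\PP_u(t<t_\infty)$. This
function is right continuous, and it is nonnegative by \eqref{eq:dom} with
$\Gamma=E$. By \eqref{eq:mass} and part (1),
\[
\int_0^\infty e^{-t}d(t)\,dt
=\bigl(\|u\|-\pair{f_1}{u}\bigr)-\EE_u\bigl(1-e^{-t_\infty}\bigr)=0.
\]
Hence $d(t)=0$ for every $t$. The inequalities \eqref{eq:dom} for $\Gamma$ and
for $E\setminus\Gamma$ thus add up to an equality, so each is an equality.

\smallskip
(3) Almost surely $X(t_n)=\xi_n$, and $\xi_{n+1}$ is a fixed function of
$\xi_n$ and the independent pair $(\varepsilon_{n+1},\vartheta_{n+1})$. So
$(X(t_n))$ is a Markov chain with kernel $\PP_x(\xi_1\in\Gamma)$, which equals
$\mathcal{K}(x,\Gamma)$ by \eqref{eq:law}. It remains to let
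$\lambda\downarrow0$ in \eqref{eq:disc} with $h=1_\Gamma$.
\end{proof}

Corollaries 5.3 and 5.4 of \cite{tk} now follow without the criteria of
Section~\ref{sec:pert}.

\begin{cor}
The semigroup $\{P(t)\}_{t\ge0}$ is stochastic exactly when
$\PP_x(t_\infty=\infty)=1$ for a.e.\ $x$. If so, and $X(0)$ has a density $u$,
then $P(t)u$ is the density of $X(t)$. The semigroup is strongly stable exactly
when $\PP_x(t_\infty<\infty)=1$ for a.e.\ $x$.
\end{cor}

\begin{proof}
For $u\in L^1_+$, \eqref{eq:main} gives $\|P(t)u\|=\PP_u(t<t_\infty)$, which
decreases to $\PP_u(t_\infty=\infty)$ as $t\to\infty$. This proves both
equivalences. The statement about densities is \eqref{eq:main} itself.
\end{proof}

\begin{rem}
In \cite{tk} it is also assumed that $\pi$ is continuous and that
$\J(x,\{x\})=0$. We have used neither assumption. The topology of $E$ served
only to provide the map $\kappa$.
\end{rem}

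\end{document}
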